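# Weak attraction theory for automorphisms of arbitrary free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Handel and Mosher determined which conjugacy classes and lines of a free group are weakly attracted to an attracting lamination. We prove the corresponding theorems for an arbitrary free product, with no hypothesis on the factors or on the automorphism. We also determine, up to an additive constant, the optimal exponent in the uniform weak attraction theorem.

## 1. Introduction

### Known results

Let $\Lambda^+$ be an attracting lamination of $\phi\in\mathrm{Out}(F_n)$. Bestvina, Feighn and Handel [3, Theorem 6.0.1] determined which birecurrent lines are weakly attracted to $\Lambda^+$ when $\Lambda^+$ is topmost. Handel and Mosher [10] treated all lines and all laminations, after passing to a rotationless power.

- Their Theorem F constructs the nonattracting subgroup system, and shows that $\Lambda^+$ and its dual $\Lambda^-$ have the same one.
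- Their Theorem G, the main theorem, classifies the nonattracted lines.
- Their Theorem H concerns neighborhoods $V^\pm$ of generic leaves of $\Lambda^\pm$. It gives an $m$ such that every line not carried by the system lies in $V^-$ or is mapped into $V^+$ by $\phi^m$.

Kapovich and Lustig [13] have a related description for fully irreducible automorphisms. Later work treats several laminations at once [9] and realizes nonattracting systems as point stabilizers in trees [7, 16]. All of this concerns free groups.

For free products, Lyman [15] developed attracting laminations and completely split train tracks (CTs). Two tools of [10] are missing there: rotationless powers are obtained only under hypotheses on the factors, and there is no theory of geometric strata. Polynomially growing subgroups are studied in [5, 6], and [17] proves a ping-pong criterion with weak attraction as a hypothesis. I know of no version of Theorems F, G or H for general automorphisms of free products.

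### Setting

Let $\Gamma=A_1*\dots*A_s*F_t$, where the $A_i$ are arbitrary nontrivial groups. Let $\phi\in\mathrm{Out}(\Gamma)$ permute their conjugacy classes, and let $\Phi$ represent $\phi$. By Grushko's theorem, this covers every outer automorphism of every finitely generated group.

A *Grushko tree* $T$ is a minimal cocompact simplicial $\Gamma$-tree with trivial edge stabilizers, whose nontrivial vertex stabilizers are the conjugates of the $A_i$. A vertex is *free* if its stabilizer is trivial. Let $X$ be the set of ends and nonfree vertices of $T$. It does not depend on $T$, and $\Phi$ acts on it. A *line* is a pair of distinct points of $X$, identified with the geodesic between them.

A basic neighborhood of a bi-infinite line $\xi$ consists of the lines containing a translate of a given finite subpath of $\xi$. Following [3, 15], $\xi$ is a *generic leaf* of $\phi$ if it is birecurrent, is not an axis, and has a decreasing neighborhood basis of the form $\Phi^{pk}U$, $k\ge0$, for some $p\geq1$. Its closure is an *attracting lamination*. A line $\gamma$ is *attracted* to that lamination if $\Phi^k\gamma\to\xi$.

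Fix a $\phi$-invariant attracting lamination $\Lambda^+$. Every attracting lamination is invariant under a power of $\phi$, by Lemma 1. For $P,Q\in X$, write $P\sim Q$ if $P=Q$ or the line $PQ$ is not attracted to $\Lambda^+$. This is an equivalence relation (§4). Call a class *trivial* if it consists of a single end.

Let $\mathcal N$ be the family of nontrivial subgroups that are stabilizers of nontrivial classes. For $N\in\mathcal N$, let $T_N$ be its minimal subtree. Let $\partial N$ consist of the ends of $T_N$ and the vertices $v$ with $1\ne\Gamma_v\le N$. A line is *carried* if both its endpoints lie in one $\partial N$.

### Results

**Theorem A (nonattracting subgroups).**

1. $\mathcal N$ is a malnormal family with finitely many conjugacy classes. Each member is generated by finitely many elements and finitely many conjugates of the $A_i$.
2. An element $g\ne1$ lies in a member of $\mathcal N$ if and only if it is elliptic or its axis is not attracted to $\Lambda^+$.
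3. Exactly one attracting lamination $\Lambda^-$ of $\phi^{-1}$ has the same family $\mathcal N$.

A fixed end $P$ of an automorphism $\Theta$ is *attracting* if $\Theta^k\to P$ uniformly on a neighborhood of $P$ in $X$.

**Theorem B (nonattracted lines).** There is $p\ge1$ such that a line $PQ$ is not attracted to $\Lambda^+$ if and only if one of the following holds.

1. It is a generic leaf of $\phi^{-1}$.
2. $P$ and $Q$ are attracting fixed points of a single automorphism representing $\phi^{-p}$.
3. For some $N\in\mathcal N$, each of $P,Q$ lies in $\partial N$ or is an attracting fixed point of an automorphism that represents $\phi^{-p}$ and preserves $N$.

Apart from points of the sets $\partial N$ and endpoints of the leaves in (1), only finitely many $\Gamma$-orbits of points are endpoints of nonattracted lines.

Let $\lambda_\pm>1$ be the expansion factor of $\phi^{\pm1}$ on $\Lambda^\pm$. Let $|\gamma|_\pm$ be the supremum of the lengths of segments that $\gamma$ shares with generic leaves of $\Lambda^\pm$, in the Perron–Frobenius metric of the lamination (see §6). The sets $V^\pm(L)=\{\gamma:|\gamma|_\pm\ge L\}$ form neighborhood bases of the generic leaves.

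**Theorem C (sharp uniform attraction).** There are constants $c,C>0$ with the following properties.

1. Every line $\gamma$ that is not carried satisfies $|\Phi^k\gamma|_+\ge c\lambda_+^k$ for all $k\ge C$, or $|\Phi^{-k}\gamma|_-\ge c\lambda_-^k$ for all $k\ge C$.
2. For $L_\pm\ge C$, put
$$\mu=\frac{\log L_-}{\log\lambda_-}+\frac{\log L_+}{\log\lambda_+}.$$
The assertion "every line is carried, lies in $V^-(L_-)$, or is mapped into $V^+(L_+)$ by $\Phi^m$" is true for all $m\ge\mu+C$ and false for all $0\le m\le\mu-C$.

The main new content is that Theorems G and H of [10], and the dynamical part of Theorem F, hold for all free products. The rate in Theorem C does not appear in [10], although for $F_n$ it could be derived from Theorem H. I do not extend the assertions of Theorem F about vertex group systems and geometricity.

The proofs use neither CTs nor surface theory, and do not rely on [10]. Three ideas replace those tools.

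- A path with $n$ edges splits after $O(\log n)$ iterations, whereas a segment of a nonattracted line grows at most linearly (§3).
- The classes of $\sim$ are controlled by finitely many orbits of "markers" (§4).
- An ultrapower supplies the compactness lost when $T$ is not locally finite (§5).

Critical constants, and playing the train tracks of $\phi$ and $\phi^{-1}$ against each other, come from [2, 3, 13]. Deducing uniform from nonuniform attraction by compactness comes from [10].

## 2. Layered representatives

Paths are geodesics, with endpoints at vertices or ends unless stated otherwise. For a map $f$ of trees, $f_\#\sigma$ is the geodesic joining the images of the endpoints of $\sigma$. The letter $C$ denotes various constants.

A map of Grushko trees that is equivariant up to an automorphism is a quasi-isometry. It therefore has *bounded cancellation*: $f(\sigma)$ stays boundedly close to $f_\#\sigma$, and if $\sigma\subset\gamma$, then $f_\#\gamma$ contains $f_\#\sigma$ with boundedly many edges removed at each end.

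We often use the following fact. If an oriented geodesic crosses an oriented edge $e$ and later $ge$, then $g$ is hyperbolic and its axis contains the segment from $e$ to $ge$.

A *layered representative* of $\phi$ consists of Grushko trees $T,T'$, filtrations by $\Gamma$-invariant subforests
$$T_0\subset\dots\subset T_n=T,\qquad T_0'\subset\dots\subset T'_n=T'$$
starting with the vertex sets, and filtration-preserving maps $f:T\to T$ and $f':T'\to T'$ representing $\Phi$ and $\Phi^{-1}$. Edges of $T_j\setminus T_{j-1}$ have *level* $j$. We require the following, for both trees.

**(a)** The components of $T_j$ and of $T'_j$ have the same nontrivial stabilizers. A component with trivial stabilizer is a point. For $j\ge1$, the components containing edges of level $j$ form one orbit.

Fix such a component, with stabilizer $\Gamma_j$. Collapsing its edges of lower level gives a $\Gamma_j$-tree $S_j$, and likewise $S'_j$.

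**(b)** $S_j$ is minimal. After composition with an element of $\Gamma$, the map $f$ induces a self-map of $S_j$, again called $f$. This is either a simplicial automorphism or an *expanding train track map*. The latter means that some iterate maps every edge across all edge orbits, and that for some invariant metric and some $\lambda_j>1$, each $f^k$ embeds each edge and stretches it uniformly by $\lambda_j^k$.

**(c)** In the expanding case, any two directions at a free vertex of $S_j$ are joined by a chain of turns crossed by paths $f^k(e)$.

**Some power of $\phi$ has a layered representative.** Chains of free factor systems relative to the $A_i$ have bounded length [11]. Take a maximal chain
$$\{[A_i]\}=\mathcal F_0\sqsubset\dots\sqsubset\mathcal F_n=\{[\Gamma]\}$$
of $\phi$-periodic systems, and pass to a power fixing all their members. By maximality, exactly one member $[\Gamma_j]$ of $\mathcal F_j$ is not in $\mathcal F_{j-1}$, and $\mathcal F_{j-1}$ induces a maximal proper periodic system in $\Gamma_j$.

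We use the train track theorem [1; 8, Theorem 8.24; see also 12]. It says that, relative to a maximal proper invariant free factor system, an outer automorphism has a train track representative on a Grushko tree, with irreducible transition matrix. This gives $S_j$ and $S_j'$. If the Perron–Frobenius eigenvalue is $1$, the map is a simplicial automorphism.

Otherwise the matrix is primitive. If it were not, a power would preserve a proper subforest containing an axis, contradicting maximality. If (c) failed, cut $S_j$ open at each free vertex, giving one vertex for each class of directions. Then $f$ induces a self-map of the resulting forest. The component stabilizers form a proper free factor system containing the vertex groups and a hyperbolic element. This system is mapped into itself, hence is invariant by the bound on chains. This again contradicts maximality.

Now build $T$ recursively. Replace each nonfree vertex of $S_j$ by the tree already built for its stabilizer, and attach the edges equivariantly. Extend the map over each new edge by a geodesic. Construct $T'$ in the same way. ∎

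Attraction to $\Lambda^+$ is unchanged on passing to a power, since $\Phi$ permutes its generic leaves. Until the last paragraph of §6, we assume that $\phi$ itself is layered. **From now on we use only (a)–(c).**

By (a), there are filtration-preserving equivariant maps $h:T\to T'$ and $T'\to T$. The *height* of a line is the largest level it crosses. The height of an end is the largest level crossed infinitely often by a ray to it. Heights agree in $T$ and $T'$.

A path in $S_j$ is *legal* if all iterates of $f$ embed it. An expanding level has a legal axis, obtained from two translates of an oriented edge in some $f^k(e)$. Comparing translation lengths shows that a level is expanding for $f$ exactly when it is expanding for $f'$.

Let $j$ be expanding. The *$j$-length* of a path in $T$ is the total $S_j$-length of its edges of level $j$. A path is *$j$-legal* if it lies in $T_j$ and has legal projection. Let $\operatorname{leg}_j\sigma$ be the supremum of the $j$-lengths of the $j$-legal subpaths of $\sigma$. This function is subadditive under coverings of a path by paths. Bounded cancellation gives
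$$\operatorname{leg}_j(f_\#\sigma)\ge\lambda_j\operatorname{leg}_j\sigma-C.\tag{1}$$

The *$k$-tile* of a level $j$ edge $e$ is the shortest path in $T$ projecting onto $f^k(e)$. Summing the cancellations as a geometric series gives a constant $C_0>C/(\lambda_j-1)$ with the following property.

**(S)** If $\operatorname{leg}_j\sigma>C_0$, then $\sigma$ contains a level $j$ edge whose $k$-tile lies in $f^k_\#\gamma$, for every $k\ge0$ and every path $\gamma\supset\sigma$.

The next lemma is standard; compare [3, §3.1] and [15, §4].

**Lemma 1.** There is one attracting lamination $\Lambda_j^+$ for each expanding level $j$, and there are no others. Its generic leaves are the lines whose two ends have height $j$ and whose finite subpaths lie in level $j$ tiles. A line $\gamma$ is attracted to $\Lambda_j^+$ if and only if $\operatorname{leg}_j\Phi^k\gamma>C_0$ for some $k\ge0$, and then these numbers tend to infinity.

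*Proof.* Lines of the stated form exist, as increasing unions of tiles, and $\Phi$ maps them to such lines. By primitivity, a given tile has a translate in every subpath of a tile of sufficiently large $j$-length. So these lines are birecurrent and all have the same neighborhoods.

If one of them, $\xi$, were an axis, then $\Phi\xi$ would be a translate of $\xi$, because an edge lies in only finitely many translates of an axis. This is impossible, since $\Phi$ multiplies translation lengths along $\xi$ in $S_j$ by $\lambda_j$.

Let $U$ be the neighborhood defined by a tile of $j$-length greater than $C_0$. By (S), the neighborhood $\Phi^kU$ consists of lines containing $k$-tiles. So these lines are generic leaves, and the last assertion also follows from (S).

Conversely, let $\xi$ be a generic leaf of height $j$. By recurrence, its attracting neighborhood contains the axis of some $g\in\Gamma_j$. So the axes of $\Phi^{pk}g$ converge to $\xi$.

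Suppose their translation lengths in $S_j$ were bounded along a subsequence. Only finitely many elements move a given edge of $\xi$ a bounded distance along $\xi$, so $\xi$ would be an axis. Hence the translation lengths tend to infinity and $j$ is expanding. One period of each axis in $S_j$ is covered by boundedly many paths $f^{pk}(e)$. So each finite subpath of the projection of $\xi$ is covered by boundedly many such paths. By recurrence, it lies in a single one. ∎

Write $\Lambda_j^-$ for the corresponding laminations of $\phi^{-1}$.

## 3. One expanding level

Let $F:S\to S$ be one of the expanding train track maps in (b), with stretch factor $\lambda$. We need two consequences of the triviality of edge stabilizers. First, $F$ is injective on nonfree vertices. Second, no iterate of $F$ identifies two distinct directions in the same orbit of a vertex stabilizer.

A *pinch* is a geodesic $\bar\alpha\beta$, where $\alpha,\beta$ are legal arcs of equal length $t_0$ issuing from a vertex, the *tip*. We require that $\alpha(t)$ and $\beta(t)$ be identified by some iterate when $t<t_0$, and by none when $t=t_0$. The endpoints need not be vertices. The $F_\#$-image of a pinch is a pinch, and the directions at its endpoints are never cancelled.

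Statements like the next lemma are known; compare [1, 5, 14, 15].

**Lemma 2.** There are finitely many orbits of pinches. There is $K_1$ such that a finite path with exactly one illegal turn either contains a pinch or has legal image under $F^{K_1}_\#$.

*Proof.* Write the path as $\bar\alpha\beta$. Let $I$ be the interval of those $t$ for which $\alpha(t)$ and $\beta(t)$ are eventually identified, and let $t_0=\sup I$. Cancellation under $F^k$ is at most $C(1+\dots+\lambda^{k-1})$, so $t_0\le C/(\lambda-1)$. Let $\alpha_0,\beta_0$ be the shortest initial edge paths of length at least $t_0$.

We claim that there are finitely many orbits of pairs $(\alpha_0,\beta_0)$. There are finitely many orbits of illegal turns, so finitely many choices for the first edges. Suppose a new edge begins at time $0<t<t_0$. The distinct points $\alpha(t),\beta(t)$ are eventually identified, so at most one is a nonfree vertex. At the other there are finitely many choices of outgoing direction. Each choice leaves finitely many at the first point, because the two outgoing directions are eventually identified. The number of steps is bounded, which proves the claim.

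The pair $(\alpha_0,\beta_0)$ determines $I$. If $t_0\notin I$, we obtain a pinch, and every pinch arises in this way. If $t_0\in I$, the image is legal as soon as $\alpha(t_0)$ and $\beta(t_0)$ are identified. By the claim, this takes bounded time. ∎

An *INP* (indivisible Nielsen path) is a pinch whose orbit is $F_\#$-periodic. Pinches have trivial stabilizers, so $F_\#$ permutes the INPs bijectively. Every pinch becomes an INP in bounded time. Subdivide $S$ at the endpoints of INPs; Lemma 2 still applies.

A path is *split* if each illegal turn is the tip of an INP contained in the path, and these INPs have disjoint interiors. Its *terms* are these INPs and the remaining edges. The map $F_\#$ acts term by term, without cancellation between terms, and preserves split paths. Two INPs in one geodesic with the same tip are equal.

**Lemma 3 (logarithmic splitting).** There is $K$ such that $F^{Ki}_\#\sigma$ is split whenever $\sigma$ has at most $2^i$ edges.

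*Proof.* *Step 1 (compare [14, Proposition 5.4]). In bounded time, a finite path becomes split or loses an illegal turn.*

Let $\sigma_0,\dots,\sigma_m$ be its maximal legal segments. A geodesic covered by $m$ legal paths has fewer than $m$ illegal turns. So by Lemma 2 we may assume that each $\sigma_{i-1}\sigma_i$ contains a pinch. If these pinches have disjoint interiors, the path becomes split in bounded time.

Otherwise two consecutive pinches overlap in some $\sigma_i$. The length of the overlap is bounded below, because there are finitely many orbits of pinches. The path $F^k(\sigma_{i-1})$ covers the image of the first pinch's leg in $\sigma_i$, except for a piece of bounded length. The same holds for $F^k(\sigma_{i+1})$ and the second pinch. The overlap grows by $\lambda^k$, so in bounded time these two paths cover $F^k(\sigma_i)$. An illegal turn is then lost.

*Step 2. There is $K$ such that $F^K_\#(\bar\alpha\beta)$ is split whenever $\alpha,\beta$ are finite split paths with the same initial vertex.*

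Delete common initial terms. Write $\alpha=\alpha_1\alpha_2$, where $\alpha_1$ ends with the first INP of $\alpha$, or equals $\alpha$ if there is none. Write $\beta=\beta_1\beta_2$ likewise.

If $\alpha$ has an INP, then $F^k_\#\alpha_1$ is not an initial segment of $F^k_\#\beta$. Otherwise the first INPs of $\alpha$ and $\beta$ would have the same image. They would then be equal, giving $\alpha_1=\beta_1$, which is impossible. The symmetric statement also holds.

So the cancellation never reaches $\alpha_2$ or $\beta_2$. The path $F^k_\#(\bar\alpha\beta)$ is the concatenation, at legal turns, of $F^k_\#\bar\alpha_2$, $F^k_\#(\bar\alpha_1\beta_1)$ and $F^k_\#\beta_2$. The tightening of $\bar\alpha_1\beta_1$ has at most three illegal turns, so it becomes split in bounded time by Step 1.

The lemma follows from Step 2 by halving $\sigma$ and inducting on $i$. ∎

Let $DF$ send an oriented edge to the first edge of its image. It permutes the oriented edges whose orbits are periodic. For such an edge $e$, with successive preimages $e_k$ under this permutation, call $\bigcup_kF^k(e_k)$ an *eigenray*. There are finitely many orbits of eigenrays.

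**Proposition 4.** Let $j$ be expanding, and let $\gamma$ be a line of height $j$ that is not attracted to $\Lambda^+_j$. With respect to $f'$, its projection $\gamma'$ to $S'_j$ has one of two forms.

- It is $\bar R_1\nu R_2$. Here $\nu$ is a trivial, finite or infinite concatenation of INPs, and each $R_i$ is an eigenray or is absent.
- It is not of that form, and $\gamma$ is a generic leaf of $\Lambda_j^-$. We then call $\gamma$ a *regular leaf*.

Moreover:

1. If $\gamma'$ contains an INP $\rho$, then the projection of $\Phi^k\gamma$ contains the INP mapped to $\rho$ by $f'^k_\#$.
2. Distinct regular leaves have no common end.
3. If $\gamma$ is an axis, then $\gamma'$ is a concatenation of INPs.

*Proof.* Translate $\gamma$ into the chosen component of $T_j$, and choose $\Phi$ to preserve $\Gamma_j$. Let $\gamma_k\subset S_j$ and $\gamma'_k\subset S'_j$ be the projections of $\Phi^k\gamma$. By Lemma 1, the legal segments of the $\gamma_k$ have bounded length.

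*Linear growth.* Choose an arbitrarily large finite subpath $\sigma_0\subset\gamma_0$ containing any finite endpoints of $\gamma_0$. Define $\sigma_{k+1}$ by projecting $f(\sigma_k)$ to $\gamma_{k+1}$ and adding $D$ edges in each direction in which $\gamma_{k+1}$ is infinite. Each step adds at most $2D+2$ illegal turns. Hence $\sigma_k=[a_k,b_k]$ has $O(k)$ edges. So does $\sigma_k'=[a'_k,b'_k]$, where $a'_k,b'_k$ are the projections of $h(a_k),h(b_k)$ to $\gamma'_k$.

The map $f'hf$ is at bounded distance from $h$. Quasi-isometries of trees preserve projections and the order along lines, up to bounded error. So for large $D$, independent of $k$, the following holds at an infinite initial end: if a point projects at or before $a'_{k+1}$, its $f'$-image projects at or before $a'_k$. At a finite initial end, $a'_k$ is the endpoint itself and $f'(a'_{k+1})=a'_k$. The terminal end is symmetric.

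Therefore $f'^k_\#\sigma'_k$ contains $\sigma'_0$, and ends at each finite endpoint of $\gamma'$. By Lemma 3, $\sigma'_k$ becomes split after $O(\log k)$ of these $k$ iterations. Letting $k\to\infty$, we obtain:

> For every $m$, each finite subpath of $\gamma'$ lies in the $f'^m_\#$-image of a split path, and that image ends at each finite endpoint of $\gamma'$.

*The form of $\gamma'$.* INPs have bounded length, so $\gamma'$ is split. The complement of its INPs has no bounded component, since such a component would contain the $f'^m$-image of an edge for every $m$. The same holds for every $\gamma'_k$, and $f'_\#$ maps $\gamma'_{k+1}$ to $\gamma'_k$ term by term. This proves assertion 1.

Suppose a legal ray in $\gamma'$ is, for every $k$, the image of a legal ray in $\gamma'_k$ starting at a vertex. The first edges satisfy $Df'(e_{k+1})=e_k$. There are finitely many edge orbits, so their orbits are periodic, and the ray is an eigenray. This gives the first form unless $\gamma'$ is legal and bi-infinite.

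In that case let $W_k\subset\gamma'$ be the image of the vertex set of $\gamma'_k$. These discrete sets decrease with $k$. If they have a common point, $\gamma'$ is a union of two eigenrays. Otherwise each finite subpath of $\gamma'$ eventually misses $W_k$, and so lies in the image of one edge. Then $\gamma$ is a generic leaf of $\Lambda_j^-$.

*Assertion 2.* Suppose $PQ$ and $PQ'$ are distinct regular leaves. By subadditivity, $QQ'$ is not attracted to $\Lambda_j^+$, so the analysis above applies to it. Let $o_k$ be the center of the tripod spanned by $\Phi^kP,\Phi^kQ,\Phi^kQ'$ in $S'_j$.

If $QQ'$ has legal projection, all these tripods are legal, and $f'(o_{k+1})=o_k$. Otherwise each $o_k$ is the tip of an INP, and these INPs map to one another. Their endpoints on the side of $Q$ are then vertices that map to one another. In both cases the sets $W_k$ for $PQ$ have a common point, a contradiction.

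*Assertion 3.* An axis containing a legal ray is legal. Then all $\gamma'_k$ would be legal, and their translation lengths would tend to zero. This is impossible. ∎

## 4. The classes of $\sim$

Let $\Lambda^+=\Lambda_r^+$, and put $\Lambda^-=\Lambda^-_r$. Write $\operatorname{leg}=\operatorname{leg}_r$, and write $\operatorname{leg}'$ for its analogue in $T'$. "Nonattracted" refers to $\Lambda^+$.

By Lemma 1 and subadditivity, $\sim$ is an equivalence relation. It is invariant under $\Gamma$ and $\Phi$.

**Lemma 5.** For every axis $\gamma$, some $\Phi^{-k}\gamma$ with $k\ge 0$ has finite $\operatorname{leg}$. Every generic leaf of $\phi^{-1}$ is nonattracted.

*Proof.* An axis with infinite $\operatorname{leg}$ is $r$-legal of height $r$. If this held for all $\Phi^{-k}\gamma$, their translation lengths in $S_r$ would tend to zero.

Suppose a generic leaf $\xi$ of $\Lambda_i^-$ is attracted. Replacing it by an iterate, we may assume $\operatorname{leg}\xi>C_0$. Take an $f'$-legal axis $\gamma$ of height $i$. Then $\Phi^{-k}\gamma\to\xi$, so $\operatorname{leg}\Phi^{-k}\gamma>C_0$ for all large $k$. By (1), all these values are infinite, contradicting the first assertion. ∎

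**Lemma 6.** An element $g\ne1$ stabilizes a nontrivial class if and only if it is elliptic or has nonattracted axis. The class is then unique: it contains the fixed vertex of $g$, or both ends of its axis.

*Proof.* The "if" direction is clear. Suppose $g$ stabilizes a nontrivial class $\mathfrak c$.

Let $g$ fix a vertex $v$, and let $P\in\mathfrak c\setminus\{v\}$. The line $[P,gP]$ contains $[P,v]$, and this remains true after applying $\Phi^k$. Hence $P\sim v$.

Let $g$ be hyperbolic. We may assume that some $P\in\mathfrak c$ is not an end of its axis. The line $[P,gP]$ contains the bridge from $P$ to the axis and a fundamental domain of the axis. This also remains true after applying $\Phi^k$. So every iterated axis has a fundamental domain with $\operatorname{leg}\le C_0$.

An $r$-legal subpath of such an axis, of $r$-length greater than $3C_0$, would contain two consecutive fundamental domains. The axis would then be $r$-legal, and its fundamental domains would grow exponentially, a contradiction. So the axis is nonattracted. By subadditivity, its ends are equivalent to $P$. ∎

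This proves Theorem A(2) and malnormality. Each $N\in\mathcal N$ determines its class $\mathfrak c(N)$. For each vertex $v$, the group $N\cap\Gamma_v$ is trivial or equal to $\Gamma_v$.

The tree $T_N$ lies in the convex hull of $\mathfrak c(N)$, so its paths have $\operatorname{leg}\le C_0$. Since $\Phi$ permutes $\mathcal N$, it follows that $\partial N\subset\mathfrak c(N)$.

### Markers

Let $j\neq r$. For a turn $(d,d')$ of $S_j$, let $w(d,d')$ be the $\operatorname{leg}$ of the path in $T_{j-1}$ joining the two corresponding edges of level $j$. By (1),
$$w(Df\,d,Df\,d')\ge\lambda_r\,w(d,d')-C.$$
So under iteration, $w$ either tends to infinity or stays below a uniform constant $C_1$. In the second case, call the turn *neutral*. Neutrality is an equivalence relation on the directions at a vertex. A turn is neutral exactly when its image is.

Call a level $j$ *passive* if $j\ne r$ and all turns crossed by the paths $f^k(e)$ in $S_j$ are neutral. Otherwise call it *active*.

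An active level is expanding and has tiles with $\operatorname{leg}>C_0$. So if $j$ is active, **every line attracted to $\Lambda_j^+$ is attracted to $\Lambda^+$.** In particular, Proposition 4 applies to nonattracted lines of active height.

The *markers* of a passive level $j$ are the edges of $S_j$. The markers of an active level $j$ are the INPs and eigenrays of $S'_j$. We include all $\Gamma$-translates. There are finitely many orbits of markers.

A nonattracted line of height $j$ is either a regular leaf at an active level, or projects to a concatenation of markers of level $j$. In the second case, call it *marked*.

**Lemma 7.** Two marked lines with a common marker have all their endpoints in one class.

*Proof.* Lines with a common eigenray have a common endpoint. If the lines share an INP, all their forward iterates meet in $T'$, by Proposition 4(1). They therefore pass within a bounded distance of each other in $T$, and subadditivity gives the result.

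Now let the level $j$ be passive. Turns at free vertices of $S_j$ are neutral. In the expanding case this follows from (c). In the other case, free vertices map to free vertices, where $w=0$.

A *block* is a maximal subtree of $S_j$ all of whose turns are neutral. Each edge lies in exactly one block, and $f$ maps each block into a block.

Cut the projection of a nonattracted line $\gamma$ of height $j$ at its non-neutral turns. The endpoints of each piece are distinct nonfree vertices or ends. So its $f^k_\#$-image is nontrivial, and lies in one block. At a cut with turn $(d,d')$, the two image pieces lie in the blocks of $Df^kd$ and $Df^kd'$. These blocks are distinct, so the pieces do not cancel. Hence
$$\operatorname{leg}\Phi^k\gamma\ge w(Df^kd,Df^kd')-2C_1\longrightarrow\infty,$$
a contradiction. So there are no cuts, and $\gamma$ projects into one block.

Thus two nonattracted lines of height $j$ with a common edge of level $j$ project into a common block, and so do all their iterates. These iterates are joined in $T$ by paths with $\operatorname{leg}\le C_1$. Subadditivity finishes the proof. ∎

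**Corollary 8.** If an end $P$ of a marked line is an infinite concatenation of finite markers, then $P\in\partial N$ for some $N\in\mathcal N$.

*Proof.* Infinitely many of these oriented markers are translates $g_i\rho$ of one of them, $\rho$. By Lemma 7, each $g_i$ stabilizes the class of $P$. The axes of the $g_i$ cover a ray to $P$. ∎

### Proof of Theorem A

*Finiteness.* Call a subgroup *tame* if it is generated by finitely many elements and finitely many vertex stabilizers of $T$. We prove the following by induction on $j$. For each component $Y$ of $T_j$, with stabilizer $\Gamma_Y$, the nontrivial groups $N\cap\Gamma_Y$ are tame and fall into finitely many $\Gamma_Y$-conjugacy classes.

This is clear for $j=0$. For the inductive step, it suffices to consider $\Gamma_Y=\Gamma_j$. Use the tree $S_j$ if $j$ is passive and $S'_j$ if it is active. Elliptic groups $N\cap\Gamma_j$ are covered by the induction hypothesis.

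For each other group, the minimal subtree is a union of nonattracted axes. By Proposition 4(3), these are concatenations of finite markers. An edge lies in finitely many finite markers. By Lemma 7, it therefore lies in the minimal subtree of $N\cap\Gamma_j$ for only finitely many $N$.

So there are finitely many $\Gamma_j$-orbits of pairs $(e,N)$ with $e$ in that subtree. Hence there are finitely many conjugacy classes, and each group acts cocompactly on its subtree. Its vertex stabilizers are trivial or tame by induction, so it is tame. The case $j=n$ proves (1).

*Symmetry.* By (1), each $N\in\mathcal N$ acts cocompactly on its minimal subtree $T'_N\subset T'$. Suppose $\operatorname{leg}'$ were unbounded on $T'_N$. Then a path that is $r$-legal for $f'$ would cross two oriented edges of level $r$ in the same $N$-orbit. This gives an element of $N$ with an $f'$-legal axis of height $r$, contradicting Proposition 4(3).

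So $\operatorname{leg}'$ is uniformly bounded on all the $T'_N$, and no carried line is attracted to $\Lambda^-$. Hence each $N$ lies in a member of the family for $\Lambda^-$. The reverse holds by symmetry, and malnormality shows that the families are equal.

Finally, for expanding levels $i<i'$, an $f'$-legal axis of height $i$ is attracted to $\Lambda_i^-$ but not to $\Lambda_{i'}^-$. This gives uniqueness. ∎

It follows that each edge of $T$ lies in finitely many trees $T_N$. So there are finitely many orbits of triples $(e,N,N')$ with $N\ne N'$ and $e\subset T_N\cap T_{N'}$. By malnormality, distinct edges of $T_N\cap T_{N'}$ give distinct orbits. These intersections therefore have bounded diameter, and there is an integer $b$ with the following property.

**(L)** A path with at least $b$ edges lies in some $T_N$ if each of its subpaths with $b$ edges does.

Let $E$ be the set of points of $X$ that lie in no $\partial N$, and whose class is neither trivial nor the pair of endpoints of a generic leaf of $\phi^{-1}$.

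**Proposition 9.** $E$ consists of finitely many $\Gamma$-orbits. Hence there is $p\geq1$ such that each point of $E$ is fixed by an automorphism representing $\phi^{-p}$.

*Proof.* Every nonfree vertex lies in some $\partial N$, so a point $P\in E$ is an end. Let $i$ be its height and $\mathfrak c$ its class. For $j\ge i$, let $Y_j$ be the component of $T_j$ having $P$ as an end. Let $\mathfrak c_j$ consist of the points of $\mathfrak c$ that are ends or vertices of $Y_j$.

Suppose some line from $P$ to another point of $\mathfrak c_i$ is marked. By Corollary 8, $P$ is the end of an eigenray. There are finitely many orbits of such ends.

Otherwise, by Proposition 4(2), $\mathfrak c_i$ is $\{P\}$ or the pair of endpoints of a regular leaf. So $\mathfrak c_i\ne\mathfrak c$. Take the least $j$ with $\mathfrak c_j\ne\mathfrak c_i$.

A line from $P$ to a point of $\mathfrak c_j\setminus\mathfrak c_i$ has height $j$, and its projection ends at the vertex $v$ corresponding to $Y_{j-1}$. It is therefore marked, and has a marker ending at $v$. By Lemma 7, this marker and its endpoint $v$ determine $\mathfrak c_{j-1}=\mathfrak c_i$, a set of at most two points. Again there are finitely many orbits of possibilities.

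The last assertion follows because $\phi$ permutes the finite set $E/\Gamma$. ∎

## 5. Uniformity

A finite path $\sigma\subset T$ is *$D$-essential* if it has more than $2D$ edges and, after deleting $D$ edges from each end, it lies in no $T_N$. By (L), it then contains a $D$-essential path with at most $2D+b$ edges.

Call $\sigma$ *$K$-positive* if, for every path $\gamma\supset\sigma$ and every $k\ge K$, the set $f^k_\#\gamma\cap f^k(\sigma)$ contains a $(k-K)$-tile of level $r$. Define *$K$-negative* in the same way, with $f'^kh$ in place of $f^k$.

**Proposition 10.** The following hold for every $j$.

- $(H_j)$ A line of height at most $j$ that is attracted to neither $\Lambda^+$ nor $\Lambda^-$ is carried.
- $(U_j)$ There are $D,K$ such that every $D$-essential path in $T_j$ is $K$-positive or $K$-negative.
- $(R_j)$ Let $P$ be an end of height at most $j$, fixed by an automorphism representing $\phi^q$ with $q\neq0$. If the rays to $P$ have finite $\operatorname{leg}$ and finite $\operatorname{leg}'$, then $P$ lies in some $\partial N$.

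*Proof.* **$(U_j)$ implies $(R_j)$.** Let $R\subset T_j$ be a ray to $P$, and suppose $P$ lies in no $\partial N$. By (L), $R$ contains $D$-essential paths arbitrarily far out. By symmetry, assume that positive ones occur arbitrarily far out.

If $k\ge K$ is a multiple of $q$, then $f^k_\#R$ shares a tail with a translate of $R$. That tail contains a $(k-K)$-tile. So $\operatorname{leg}R=\infty$, a contradiction.

**$(R_{j-1})$ implies $(H_j)$.** It suffices to treat a line $\gamma$ of height exactly $j$. Suppose an endpoint $P$ lies in no $\partial N$.

If $P$ has height less than $j$, then $\gamma$ is not a generic leaf, so $P\in E$. Proposition 9 and $(R_{j-1})$ give a contradiction.

If $P$ has height $j$, apply Corollary 8 to both $\phi$ and $\phi^{-1}$, which have the same family $\mathcal N$. It shows that $j$ is active for both. Together with Proposition 4, it also shows that the end $P$ is $f'$-legal in $S'_j$. Then $\gamma$ is attracted to $\Lambda_j^-$, hence to $\Lambda^-$, a contradiction.

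So each endpoint lies in some $\partial N$. The endpoints are equivalent, so the two groups coincide.

**The ultrapower.** Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$ and a vertex $x_0$. Let $T^*$ be the tree whose vertices are the bounded sequences of vertices of $T$, modulo equality $\omega$-almost everywhere. Define $\Gamma^*$ similarly, from sequences $(g_i)$ with $g_ix_0$ bounded.

The tree $T^*$ contains $T$, has the same quotient graph, and has trivial edge stabilizers. Its vertex groups are the ultrapowers of those of $T$. Thus
$$\Gamma^*=A_1^\omega*\dots*A_s^\omega*F_t.$$
An element of $\Gamma^*$ taking an edge of $T$ to an edge of $T$ lies in $\Gamma$.

The tree $T'$, the filtrations, and $\Phi,f,f',h$ all extend coordinatewise. Conditions (a)–(c) persist, since every edge is a translate of an old edge and free vertices acquire no new directions. So everything proved so far applies to $\Gamma^*$.

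A condition on finitely many vertices in a ball of $T^*$ is *internal* if it defines an ultraproduct of subsets. Internal conditions are closed under Boolean operations and under quantification over balls, or over group elements of bounded displacement.

We use countable saturation [4, Theorem 6.1.1]. It says that a countable family of internal conditions, in countably many variables each ranging over a ball, is satisfiable if every finite subfamily is.

**For $T^*$, $(H_j)$ implies $(U_j)$.** In this step, $N$ ranges over the family $\mathcal N^*$ of $\Gamma^*$, and $b$ is its constant in (L).

We first show that "this path with $b$ edges lies in some $T_N$" is internal. Fix $N$, and a finite set $V$ of orbit representatives of the vertices of $T_N$. Each $N\cap\Gamma^*_v$ is trivial or the full stabilizer, so it is internal. It has finitely many orbits of edges at $v$ in $T_N$.

So there is an internal set $\Omega\subset N$, containing $1$ and of bounded displacement, such that $\Omega V$ contains all neighbors of $V$ in $T_N$. Then $\Omega^bV$ is an internal subset of $T_N$ containing the $b$-neighborhood of $V$. A path with $b$ edges lies in a translate of $T_N$ exactly when some translate of it has all its vertices in $\Omega^bV$. There are finitely many conjugacy classes of $N$, so the claim follows.

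Choose level $r$ tiles $\tau^+$ of $f$ and $\tau^-$ of $f'$, longer than the constants in (S). Let $C_k$ be a bounded cancellation constant for $f^k$ and $f'^kh$. Consider vertices $z_i$, $i\in\mathbb Z$, with $z_0$ in a fixed ball meeting every orbit. Impose these internal conditions:

- the $z_i$ are consecutive vertices of a geodesic in $T_j^*$;
- $[z_0,z_b]$ lies in no $T_N$;
- for each $m,k\geq 0$, after deleting $C_k$ edges at each end, $f^k_\#[z_{-m},z_m]$ contains no translate of $\tau^+$ and $(f'^kh)_\#[z_{-m},z_m]$ contains no translate of $\tau^-$.

A solution would contradict $(H_j)$. So some finite subfamily is unsatisfiable. Say it involves only $z_i$ with $|i|\le m_0$, and only $k\le K$.

Put $D=m_0+b$. Up to translation, a $D$-essential path in $T^*_j$ contains a path $[z_{-m_0},z_{m_0}]$ satisfying the first two conditions. It must violate the third for some $k\le K$. By bounded cancellation and (S), it is $K$-positive or $K$-negative.

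Since $(R_0)$ is vacuous, induction now proves all three statements for $T^*$.

**Return to $T$.** Let $n_0$ bound the number of $N$-orbits of oriented edges of $T_N$, over $N\in\mathcal N^*$. Suppose a finite path $\sigma\subset T$ with more than $2n_0$ edges lies in such a $T_N$.

Among its first $n_0+1$ oriented edges, two differ by some $g\in N$. Among its last $n_0+1$, two differ by some $g'\in N$. Both $g$ and $g'$ lie in $\Gamma$. Attraction of lines of $T$ is the same in $T$ and $T^*$, so the ends of their axes lie in one class of $X$. Hence $g$ and $g'$ lie in one member of $\mathcal N$. Its minimal subtree contains $\sigma$, except for at most $n_0$ edges at each end.

So a $(D+n_0)$-essential path of $T$ is $D$-essential in $T^*$. This gives $(U_j)$ for $T$, for all $j$. The first two implications then give $(R_j)$ and $(H_j)$. ∎

## 6. Proofs of Theorems B and C

**Lemma 11.** Let $\Theta$ represent a positive power of $\phi$ and fix an end $P$. If a ray to $P$ has infinite $\operatorname{leg}$, then $P$ is attracting for $\Theta$.

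*Proof.* Let $R=[x_0,P)$, and let $F$ be the translate of a power of $f$ that represents $\Theta$. For a finite subpath $\sigma\subset R$, put
$$U(\sigma)=\{Q\in X:\sigma\subset[x_0,Q]\}.$$
These sets form a neighborhood basis of $P$.

By bounded cancellation, for each $Q\in U(\sigma)$ the path $[x_0,\Theta Q]$ contains the path $\sigma'$ obtained from $F_\#\sigma$ by deleting $C$ edges at each end. Taking $Q=P$ gives $\sigma'\subset R$, so $\Theta U(\sigma)\subset U(\sigma')$.

Start with an $r$-legal $\sigma$ of large $r$-length and iterate. The resulting subpaths of $R$ have lengths tending to infinity. So $\Theta^k\to P$ uniformly on $U(\sigma)$. ∎

### Proof of Theorem B

Take $p$ from Proposition 9, which also gives the final finiteness assertion.

*Sufficiency.* Case (1) is Lemma 5. Let $P$ be attracting for an automorphism $\Theta$ representing $\phi^{-p}$. The tree $T$ is minimal and is not a line, so $P$ is not isolated in $X$. Hence $P$ is not also attracting for $\Theta^{-1}$. By Lemma 11, rays to $P$ have finite $\operatorname{leg}$.

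In case (2), the line is $\Theta$-invariant and has finite $\operatorname{leg}$, so it is nonattracted.

For case (3), suppose $\Theta N=N$, and take $Q\in\partial N$. All the lines $\Theta^{-k}[P,Q]$ lie in the union of $T_N$ and one ray to $P$. So they have bounded $\operatorname{leg}$, and $P\in\mathfrak c(N)$. Thus all the points listed in (3) lie in $\mathfrak c(N)$.

*Necessity.* Let $PQ$ be a nonattracted line that is not a generic leaf of $\phi^{-1}$, and let $\mathfrak c$ be the class of its endpoints. Each endpoint lies in some $\partial N$ or in $E$.

Suppose $P\in E$. It is fixed by some $\Theta_P$ representing $\phi^{-p}$. Rays to $P$ have finite $\operatorname{leg}$, so by $(R_n)$ they have infinite $\operatorname{leg}'$. Lemma 11, applied to $\phi^{-1}$, shows that $P$ is attracting for $\Theta_P$. Also $\Theta_P$ preserves $\mathfrak c$, and hence preserves its stabilizer. The same holds for $Q$ if $Q\in E$.

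If the stabilizer of $\mathfrak c$ is nontrivial, we are in case (3). If it is trivial, then $P,Q\in E$. The automorphism $\Theta_P\Theta_Q^{-1}$ is conjugation by an element stabilizing $\mathfrak c$. So $\Theta_P=\Theta_Q$, and we are in case (2). ∎

### Proof of Theorem C

Here $|\gamma|_+$ is the supremum of the $r$-lengths of $\gamma\cap\xi$ in $T$, over generic leaves $\xi$ of $\Lambda^+$. The number $\lambda_+$ is the stretch factor of $f$ on $S_r$. Define $|\gamma|_-$ and $\lambda_-$ in the same way, using $T'$ and $f'$.

*Part (1).* Take $D,K$ from $(U_n)$, and let $\gamma=PQ$ be a line that is not carried. We first find a bi-infinite line that is not carried and is a concatenation of translates of $\gamma$.

- If $P$ and $Q$ are ends, use $\gamma$.
- If only $P$ is a vertex, use $[Q,gQ]$ with $1\ne g\in\Gamma_P$. If this line were carried by $N$, then $g$ would stabilize $\mathfrak c(N)$. Then $P\in\partial N$, and $\gamma$ would be carried.
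- If both are vertices, use the axis of $gg'$, with $1\neq g\in\Gamma_P$ and $1\neq g'\in\Gamma_Q$. Its iterates contain those of $\gamma$. If it were carried, then $P\sim Q$, and $\gamma$ would be carried.

By (L), this bi-infinite line contains a $D$-essential path with $2D+b$ edges. That path lies in a line $\hat\gamma$ made of at most $2D+b$ translates of $\gamma$.

If the path is positive, then for all $k\ge K$ the line $\Phi^k\hat\gamma$ contains a $(k-K)$-tile. This tile is covered by at most $2D+b$ translates of $\Phi^k\gamma$. So $|\Phi^k\gamma|_+\ge c\lambda_+^k$. The negative case is symmetric.

*Part (2).* Let $m\ge\mu+C$. Write $m=m_-+m_+$, with $m_\pm$ large enough for part (1) and with $c\lambda_\pm^{m_\pm}\ge L_\pm$. Applying part (1) to $\Phi^{m_-}\gamma$ proves the assertion.

For the converse, let $\xi$ be a generic leaf of $\Lambda^+$. Since $f$ is a quasi-isometry, $\Phi\gamma\cap\Phi\xi$ lies within a bounded distance of $f_\#(\gamma\cap\xi)$, or has bounded length if $\gamma\cap\xi$ is empty. Hence
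$$|\Phi\gamma|_+\le\lambda_+|\gamma|_++C.$$

Let $\gamma_0$ be an $r$-legal axis of height $r$. It is attracted, so it is not carried. Since $|\cdot|_+\le\operatorname{leg}$, Lemma 5 and the last inequality show that $|\gamma_0|_+$ is finite. Symmetrically, $|\gamma_0|_-$ is finite. Therefore
$$|\Phi^{\pm k}\gamma_0|_\pm\le C'\lambda_\pm^k\qquad(k\ge0).\tag{2}$$

Let $C$ be large, let $L_\pm\ge C$, and let $0\le m\le\mu-C$. Write $m=m_-+m_+$ with $m_\pm\ge0$ and $C'\lambda_\pm^{m_\pm}<L_\pm$. The line $\Phi^{-m_-}\gamma_0$ violates the assertion.

*Removing the power.* Suppose that only $\phi^q$ is layered, so that $\lambda_\pm$ are the $q$-th roots of its stretch factors. By Theorem A(3), $\phi$ preserves $\Lambda^-$ as well as $\Lambda^+$.

Let $\Theta=\Phi^{\pm1}$. By bounded cancellation, there are a finite segment $\tau$ of a generic leaf of $\Lambda^+$ and an edge $e$ of level $r$ such that the $\Theta$-image of every line through $\tau$ crosses $e$. A leaf segment of $r$-length $L$ contains at least $L/C-1$ distinct translates of $\tau$, and these give distinct translates of $e$. So $|\Theta\gamma|_+\ge|\gamma|_+/C-1$, and likewise for $|\cdot|_-$.

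Thus part (1) and estimate (2) extend from multiples of $q$ to all exponents, with new constants. Part (2) follows from them as above. ∎
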